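\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,amscd}

\title{The Cohomological Width of a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Addendum}[equation]{Addendum}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Caution}[equation]{Caution}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wid}{\operatorname{width}}

\begin{document}

\begin{abstract}
Gromov's cohomological width measures how much of the cohomology of a space must survive on some fibre of an arbitrary continuous map. We determine the asymptotics of the total width of the $n$-torus over the real line. Every continuous function on $T^n$ has a fibre on which the restriction of cohomology has rank at least $2^{n-2}$, and this is sharp up to a factor $1+O(\log n/n)$. We also show that the width in degree $k$ is exactly $\binom{n-1}{k}$ when $n\geq 12k^2$. The proofs combine the Mayer--Vietoris theorem with a correlation inequality for ideals in a Hopf algebra.
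\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

\subsection{Overview}

A real-valued function sweeps out a manifold by its level sets. We ask how topologically small these level sets can be made, all at once. This is the cohomological waist problem introduced by Gromov~\cite{Gromov}, and its basic test case is the torus.

The level sets of a function are not nested, but they fit into a zigzag diagram. Carlsson and de~Silva~\cite{CdS} showed that the intervals of a zigzag module passing through a given index can be counted by intersecting two filtrations, one arriving from the left and one from the right, and that exact squares allow such filtrations to be moved from one space to another. In our setting the sublevel and superlevel sets give a similar pair of filtrations, which consist of modules over the cohomology ring. For a torus, this forces them to be positively correlated, and so forces many intervals through a single level.

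We have three aims:
\begin{itemize}
\item
To express the width problem in terms of a pair of filtrations, and to prove the correlation inequality (Sections \ref{sec:sweep} and~\ref{sec:harris}).
\item
To find the total width of the torus asymptotically (Section~\ref{sec:total}).
\item
To find its width in each fixed degree exactly, in all large dimensions (Section~\ref{sec:degree}).
\end{itemize}

\subsection{Cohomological width}

Throughout, $\Ff$ is an arbitrary field and cohomology is \v{C}ech cohomology with coefficients in~$\Ff$. Let $X$ be a closed manifold. The \textbf{mass} of an open or closed subset $Z\subseteq X$, and its mass in degree~$k$, are
\[
|Z| = \operatorname{rank}\bigl(H^*(X)\to H^*(Z)\bigr),
\qquad
|Z|_k = \operatorname{rank}\bigl(H^k(X)\to H^k(Z)\bigr).
\]
The \textbf{total width} and the \textbf{degree-$k$ width} of $X$ over a space $Y$ are
\[
\wid_*(X/Y)=\min_f\,\max_{y\in Y}\,|f^{-1}(y)|,
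\qquad
\wid_k(X/Y)=\min_f\,\max_{y\in Y}\,|f^{-1}(y)|_k,
\]
where $f$ ranges over continuous maps $X\to Y$. Ranks of integral cohomology correspond to $\Ff=\mathbb{Q}$.

\begin{Example}
\label{ex:cos}
The cohomology of $T^n=(\RR/2\pi\mathbb{Z})^n$ is the exterior algebra $\Lambda$ on classes $x_1,\dots,x_n$ of degree one. The class $x_1$ vanishes on every fibre of $\cos\theta_1$. Hence
\[
\wid_*(T^n/\RR)\leq 2^{n-1},
\qquad
\wid_k(T^n/\RR)\leq\binom{n-1}{k}.
\]
\end{Example}

Lower bounds are harder. To our knowledge the best in the literature are the following; see the introduction of~\cite{Alagalingam} for an account.
\begin{itemize}
\item
By a Lusternik--Schnirelmann argument, $\wid_*(T^n/Y)\geq 2^{\lfloor n/(q+1)\rfloor}$ for every $q$-dimensional simplicial complex~$Y$ (Gromov~\cite{Gromov}).
\item
By an isoperimetric inequality in the exterior algebra, for $k<n/2$,
\begin{equation}
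\label{eq:gromov}
\wid_k(T^n/\RR)\geq\Bigl(1-\frac{2k}{n}\Bigr)\binom nk=\binom{n-1}{k}-\binom{n-1}{k-1}
\end{equation}
(Gromov~\cite{Gromov}).
\item
In degree one there is the exact value $\wid_1(T^n/\RR)=n-1$. This is a case of a theorem of Alagalingam~\cite{Alagalingam} on maps to manifolds.
\end{itemize}
Even when summed over $k$, the bounds~\eqref{eq:gromov} reach only the order $2^n/\sqrt n$. They leave open whether some fibre must carry a fixed proportion of the cohomology, and they leave a gap with Example~\ref{ex:cos} in every degree $k\geq 2$.

\subsection{Sweeping out a torus}

A fixed proportion is indeed unavoidable. It is not the proportion suggested by Example~\ref{ex:cos}.

\begin{Theorem}[Total width]
\label{thm:total}
For $n\geq 4$,
\[
2^{n-2}\;\leq\;\wid_*(T^n/\RR)\;\leq\;\Bigl(1+\frac{32\log_2 n}{n}\Bigr)\,2^{n-2}.
\]
\end{Theorem}

The lower bound extends to compact connected Lie groups (Theorem~\ref{thm:quarter}). With $2/9$ in place of $1/4$, it extends to maps from $T^n$ to any graph (Theorem~\ref{thm:graph}).

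In low degrees, on the other hand, Example~\ref{ex:cos} cannot be improved at all.

\begin{Theorem}[Width in degree $k$]
\label{thm:degree}
If $k\geq1$ and $n\geq 12k^2$, then
\[
\wid_k(T^n/\RR)=\binom{n-1}{k}.
\]
\end{Theorem}

Between these regimes, when $k/n\to p<1/2$, we replace the factor $1-2p$ in~\eqref{eq:gromov} by $(1-p)^2$ (Addendum~\ref{add:linear}).

Both theorems have counterparts in extremal set theory, obtained by pretending that all ideals of $\Lambda$ are spanned by monomials. For Theorem~\ref{thm:total} the counterpart is the correlation inequality of Harris~\cite{Harris} and Kleitman~\cite{Kleitman}. For Theorem~\ref{thm:degree} it is the calculation of the treewidth of Kneser graphs by Harvey and Wood~\cite{HW}. Passing from ideals to their leading monomials is a standard device, and is the one used by Gromov. Caution~\ref{caution:initial} explains why it is not enough here.

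\subsection{Organisation of the paper}

Section~\ref{sec:sweep} reduces the problem to Morse functions and describes the mass of a level set by two filtrations, or equivalently by a zigzag barcode. Section~\ref{sec:harris} is pure algebra and contains the correlation inequality. In Section~\ref{sec:total} we deduce a sharp isoperimetric inequality, prove both halves of Theorem~\ref{thm:total}, and treat maps to graphs. Section~\ref{sec:degree} concerns individual degrees and ends with the proof of the structural lemma behind Theorem~\ref{thm:degree}.

%------------------------------------------------------------------
\section{From Sweepouts to Filtrations}
\label{sec:sweep}

In this section $X$ is a smooth closed connected $\Ff$-orientable manifold of dimension $n\geq1$. We write $H=H^*(X)$ and $b=\dim H$.

\subsection{The ideal of a subset}

For $Z\subseteq X$ open or closed, let $I(Z)=\Ker(H\to H^*(Z))$. This is a homogeneous ideal, and $|Z|=\dim H/I(Z)$. If $Z\subseteq Z'$ then $I(Z)\supseteq I(Z')$.

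Let $f\colon X\to Y$ be a continuous map to $\RR$ or to a graph. By the continuity of \v{C}ech cohomology, a class vanishing on $f^{-1}(y)$ vanishes on a neighbourhood of it. Since $X$ is compact and $H$ is finite-dimensional, each $y$ has an open neighbourhood $O_y$ with
\begin{equation}
\label{eq:continuity}
I(f^{-1}(O_y))=I(f^{-1}(y)).
\end{equation}

\begin{Lemma}
\label{lem:morse}
For every continuous $f\colon X\to\RR$ there is a Morse function $g$, with distinct critical values at distinct critical points, having the following property. For each $t$ there is a $y$ such that $|f^{-1}(y)|_k\geq|g^{-1}(t)|_k$ for all~$k$.
\end{Lemma}

\begin{proof}
Choose $\eta>0$ so that every interval $(z-\eta,z+\eta)$ with $z\in f(X)$ lies in some $O_y$. Choose $g$ of the required type with $|g-f|<\eta/2$. Then each fibre of $g$ lies in some $f^{-1}(O_y)$, and \eqref{eq:continuity} applies.
\end{proof}

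It is therefore sufficient to prove lower bounds for regular levels of such Morse functions.

\subsection{The diamond of a hypersurface}

By a \textbf{splitting} we mean a decomposition $X=X^-\cup X^+$ into compact codimension-zero submanifolds which meet in their common boundary $\Sigma$. None of the three sets need be connected. The square
\[
\begin{CD}
H_*(X^+) @>>> H_*(X)\\
@AAA @AAA\\
H_*(\Sigma) @>>> H_*(X^-)
\end{CD}
\]
is an exact diamond in the sense of~\cite[Section~5.2]{CdS}: the sequence
\[
H_*(\Sigma)\to H_*(X^-)\oplus H_*(X^+)\to H_*(X)
\]
is exact, by the Mayer--Vietoris theorem. Let $R$ and $L$ be the images of $H_*(X^-)$ and $H_*(X^+)$ in $H_*(X)$. These are the annihilators of $I(X^-)$ and $I(X^+)$ under the evaluation pairing.

\begin{Proposition}
\label{prop:diamond}
For any splitting:
\begin{enumerate}
\item
The image of $H_*(\Sigma)$ in $H_*(X)$ is $R\cap L$. Equivalently, $I(\Sigma)=I(X^-)+I(X^+)$.
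\item
$I(X^-)\cdot I(X^+)=0$.
\item
$|X^-|+|X^+|=b$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The image lies in $R\cap L$. Conversely, if classes on $X^-$ and $X^+$ have the same image in $H_*(X)$, then by exactness they come from a single class on~$\Sigma$. Taking annihilators gives the second form.

(2) The two factors lift to $H^*(X,X^-)$ and $H^*(X,X^+)$. Their product lifts to $H^*(X,X)=0$.

(3) The ideal $I(X^-)$ is the image of $H^*(X,X^-)\cong H^*(X^+,\Sigma)\cong H_{n-*}(X^+)$. Poincar\'e duality therefore identifies it with $L$. Hence $b-|X^-|=\dim L=|X^+|$.
\end{proof}

\subsection{Two filtrations and a barcode}

Let $g$ be a Morse function as in Lemma~\ref{lem:morse}. Interleave its critical values $c_i$ with regular values:
\[
t_0<c_1<t_1<\dots<c_r<t_r.
\]
Each $t_i$ defines a splitting $X_i^-=\{g\leq t_i\}$, $X_i^+=\{g\geq t_i\}$, $\Sigma_i=\{g=t_i\}$, and hence subspaces $R_i,L_i$. We obtain two filtrations of one vector space:
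\[
0=R_0\leq R_1\leq\dots\leq R_r=H_*(X),
\qquad
H_*(X)=L_0\geq L_1\geq\dots\geq L_r=0.
\]
They are the filtrations that underlie extended persistence~\cite{CEH}.

\begin{Proposition}
\label{prop:steps}
If the critical point at level $c_i$ has index $\lambda$, then $R_i/R_{i-1}$ is concentrated in degree $\lambda$, and $L_{i-1}/L_i$ is concentrated in degree $n-\lambda$. Each has dimension at most one.
\end{Proposition}

\begin{proof}
Up to homotopy, $X_i^-$ is obtained from $X_{i-1}^-$ by attaching a $\lambda$-cell, and $X_{i-1}^+$ from $X_i^+$ by attaching an $(n-\lambda)$-cell.
\end{proof}

Now put $S_i=g^{-1}[t_{i-1},t_i]$, and consider the level set zigzag~\cite{CdSM}
\[
H_*(\Sigma_0)\to H_*(S_1)\leftarrow H_*(\Sigma_1)\to\dots\to H_*(S_r)\leftarrow H_*(\Sigma_r).
\]
By Gabriel's theorem it is a direct sum of interval modules, and the multiset of intervals is unique~\cite[Section~2.2]{CdS}. Call an interval \textbf{closed} if both of its end terms are of the form $H_*(S_j)$. The next statement is a version of the localisation theorem of~\cite[Section~5.1]{CdS}, with the two filtrations carried by $H_*(X)$.

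\begin{Proposition}
\label{prop:bars}
The following numbers are equal: the mass $|\Sigma_i|$, the dimension of $R_i\cap L_i$, and the number of closed intervals containing the term $H_*(\Sigma_i)$.
\end{Proposition}

\begin{proof}
The first two agree by Proposition~\ref{prop:diamond}(1). Let $Q$ be the cokernel of the map $\bigoplus_j H_*(\Sigma_j)\to\bigoplus_j H_*(S_j)$ given by the difference of the two arrows. The Mayer--Vietoris sequence for the even and odd slabs shows that $Q$ injects into $H_*(X)$. Thus $|\Sigma_i|$ is the rank of $H_*(\Sigma_i)\to Q$, which can be calculated one interval summand at a time. A closed interval has a one-dimensional cokernel, onto which each of its nonzero terms maps. Any other interval has cokernel zero.
\end{proof}

So we must show that $R_i$ and $L_i$ have a large intersection for some~$i$. Their dimensions add up to exactly $b$, and linear algebra alone gives nothing.

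\begin{Example}
\label{ex:surface}
A closed orientable surface of genus $h$ has a height function whose regular levels consist of at most two circles. These have mass at most $3$, whereas $b=2h+2$. The closed intervals are numerous, but few of them overlap.
\end{Example}

%------------------------------------------------------------------
\section{A Correlation Inequality for Ideals}
\label{sec:harris}

\subsection{Leading monomials}
\label{subsec:monomials}

Write $x_S$ for the monomial of $\Lambda$ indexed by $S\subseteq\{1,\dots,n\}$, and order the monomials of each degree lexicographically. If $\omega$ has leading monomial $x_S$ and $T\cap S=\emptyset$, then $x_T\wedge\omega$ has leading monomial $x_{S\cup T}$. The leading monomials of a homogeneous ideal $I$ therefore form an upward-closed family of sets, with $\dim I^j$ members of size~$j$. They span the \textbf{initial ideal} $\operatorname{in}(I)$.

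Statements about the dimensions of a single ideal can thus be read off from set theory. We need three. For a graded subquotient $M$ of $\Lambda$, write
\[
\mu_p(M)=\sum_j \dim(M^j)\,p^j(1-p)^{n-j}.
\]
\begin{enumerate}
\item[(F1)]
The ratio $\dim(\Lambda/I)^j/\binom nj$ is non-increasing in $j$. This is the local LYM inequality~\cite{Bollobas}.
\item[(F2)]
If $\dim I^j\geq\binom{n-2}{j-2}$ for some $2\leq j\leq n$, then the same inequality holds in all higher degrees. This is the Kruskal--Katona theorem~\cite{Bollobas}, applied to the complements of the sets.
\item[(F3)]
If $\mu_{1/2}(I)=1/2$, then $\mu_p(I)\leq p$ for $0<p\leq1/2$. This follows from the inequality $\mu_{p^\gamma}\leq(\mu_p)^\gamma$, valid for upward-closed families and $\gamma\geq1$~\cite[Theorem~2.38]{Grimmett}.
\end{enumerate}

The Harris--Kleitman inequality~\cite{Harris,Kleitman} says that two downward-closed families of sets are positively correlated. For monomial ideals $I,J$ it reads
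\[
2^n\dim\Lambda/(I+J)\;\geq\;\dim(\Lambda/I)\,\dim(\Lambda/J).
\]

\begin{Caution}
\label{caution:initial}
The general case does not follow by taking initial ideals, because $\operatorname{in}(I+J)$ may be much larger than $\operatorname{in}(I)+\operatorname{in}(J)$. For instance $I=(x_1)$ and $J=(x_1+x_2)$ have the same initial ideal. Here $\Lambda/(I+J)$ has dimension $2^{n-2}$, while $\Lambda/(\operatorname{in}(I)+\operatorname{in}(J))$ has dimension $2^{n-1}$. A lower bound for the second number says nothing about the first.
\end{Caution}

\subsection{The Hopf algebra argument}

The remedy is to use the group structure of the torus. For a finite-dimensional graded space $M$, let $P_M(z)=\sum_j\dim(M^j)z^j$.

\begin{Theorem}[Correlation inequality]
\label{thm:harris}
Let $H$ be a finite-dimensional connected graded Hopf algebra whose product is graded-commutative, and let $I,J$ be homogeneous ideals of the underlying algebra. Then
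\[
P_{H/I}(z)\,P_{H/J}(z)\;\leq\;P_H(z)\,P_{H/(I+J)}(z)
\]
coefficient by coefficient.
\end{Theorem}

\begin{proof}
Let $A=(H/I)\otimes(H/J)$, the graded tensor product of algebras. Write the coproduct as $\Delta a=\sum a'\otimes a''$, and let $\chi$ be the antipode. Since $H$ is graded-commutative, $\chi$ is an algebra homomorphism, and hence so is
\[
\delta\colon H\to A,\qquad \delta(a)=\sum a'\otimes\chi(a'').
\]
Let $H^+$ be the positive-degree part of $H$, and let $N=\delta(H^+)A$. This is an ideal of $A$.

Coassociativity and the defining property of $\chi$ give
\[
\sum\delta(a')\,(1\otimes a'')=a\otimes1.
\]
The terms in which $a'$ has degree zero add up to $1\otimes a$, and the others lie in $N$. Thus $a\otimes1\equiv1\otimes a$ modulo~$N$. It follows that $a\otimes c\equiv1\otimes ac$. It also follows that $1\otimes c\equiv0$ for $c\in I$, as well as for $c\in J$.

Choose a graded complement $W$ to $I+J$ in $H$. We have shown that
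\[
A=(1\otimes W)+\delta(H^+)A.
\]
Substitute this equation into itself repeatedly. Since $H^+$ is nilpotent, we obtain $A=\delta(H)\,(1\otimes W)$. So there is a degree-preserving linear surjection $H\otimes W\to A$, which proves the inequality.
\end{proof}

\begin{Remark}
When $H$ is the cohomology of a group, $\delta$ is induced by $(g,h)\mapsto gh^{-1}$. For $H=\Lambda$ it is given by $\delta(x_i)=x_i\otimes1-1\otimes x_i$. The device is a familiar one in modular representation theory, where it shows that $\dim\operatorname{Hom}_G(M,M')\geq\dim M\dim M'/|G|$ for a $p$-group $G$ in characteristic~$p$.
\end{Remark}

%------------------------------------------------------------------
\section{The Total Width}
\label{sec:total}

\subsection{The lower bound}

\begin{Definition}
A manifold $X$ as in Section~\ref{sec:sweep} is of \textbf{Hopf type} over $\Ff$ if the algebra $H^*(X)$ admits the structure of a graded Hopf algebra.
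\end{Definition}

Compact connected Lie groups and products of odd-dimensional spheres are of Hopf type over every field. Products of spheres of any positive dimensions are of Hopf type in characteristic two.

\begin{Theorem}[Isoperimetric inequality]
\label{thm:iso}
For any splitting of a manifold of Hopf type,
\[
\frac{|\Sigma|}{b}\;\geq\;\frac{|X^-|}{b}\Bigl(1-\frac{|X^-|}{b}\Bigr).
\]
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:harris} to $I(X^-)$ and $I(X^+)$, and set $z=1$. By Proposition~\ref{prop:diamond}(1) the result is $|X^-|\,|X^+|\leq b\,|\Sigma|$. Now use Proposition~\ref{prop:diamond}(3).
\end{proof}

\begin{Theorem}
\label{thm:quarter}
If $X$ is of Hopf type, then $\wid_*(X/\RR)\geq b/4$. Moreover, the level set zigzag of any Morse function with distinct critical values has at least $b/4$ closed intervals through a common level.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:morse} and Proposition~\ref{prop:bars}, it suffices to find $i$ with $|\Sigma_i|\geq b/4$. The number $|X_i^-|=\dim R_i$ rises from $0$ to $b$ in steps of at most one (Proposition~\ref{prop:steps}). Choose $i$ with $|X_i^-|=\lfloor b/2\rfloor$. Theorem~\ref{thm:iso} gives $4|\Sigma_i|\geq b-1/b$. Since $b\geq2$ and $4|\Sigma_i|$ is an integer, $4|\Sigma_i|\geq b$.
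\end{proof}

For the torus $b=2^n$, so this proves the first inequality of Theorem~\ref{thm:total}. Example~\ref{ex:surface} shows that some hypothesis on the cohomology ring is necessary.

\subsection{The upper bound}

We need a sweepout whose two filtrations are almost independent at every level. We model it on the `tribes' function of Ben-Or and Linial~\cite{BL}, which is known to be only weakly correlated with its dual (see~\cite{KKM}).

\begin{Proposition}
\label{prop:tribes}
If $w\geq1$ and $n\geq w2^{w+1}$, there is a continuous function on $T^n$ all of whose fibres have mass at most $(\frac14+2^{1-w})\,2^n$.
\end{Proposition}

\begin{proof}
Put $m=2^{w+1}$ and $\epsilon=2^{-w}$. Choose disjoint blocks $B_1,\dots,B_m\subseteq\{1,\dots,n\}$, each of size~$w$, and define
\[
g_j(\theta)=\min_{i\in B_j}|\sin(\theta_i/2)|,
\qquad
f(\theta)=\max_{1\leq j\leq m}\;j\,g_j(\theta).
\]
Fix $t\in[0,m]$ and let $Z=f^{-1}(t)$. We exhibit two kinds of monomial in $I(Z)$.

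First suppose that $S\supseteq B_j$ for some $j>t$. On $Z$ we have $g_j<1$, so the projection of $Z$ to the torus $T^{B_j}$ misses the point $(\pi,\dots,\pi)$. The top class of that torus vanishes on the complement of a point. Hence $x_S\in I(Z)$.

Next suppose that $t>0$ and that $S$ meets every $B_j$ with $j\geq t$. At each point of $Z$ we have $j\,g_j=t$ for some $j$, and necessarily $j\geq t$ and $g_j>0$. So $Z$ is covered by the open sets $U_j=\{g_j>0\}$ with $j\geq t$. For $i\in B_j$ the coordinate $\theta_i$ omits the value $0$ on $U_j$, so $x_i$ vanishes there. A product of one such class for each $j$ vanishes on the union of the $U_j$. Hence $x_S\in I(Z)$.

Therefore $|Z|/2^n$ is at most the probability that a uniformly random set $S$ is of neither kind. Call a block \emph{full} if it is contained in $S$, and \emph{empty} if it is disjoint from $S$. These exclusive events each have probability~$\epsilon$, and different blocks are independent.

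If $t=0$, no block may be full, and the probability is $(1-\epsilon)^m\leq e^{-2}<1/4$.

If $t>0$, let $\ell$ be the number of indices $j>t$, and put $a=(1-\epsilon)^\ell$. None of these $\ell$ blocks may be full. In addition, one of them must be empty, or else $t$ is an integer and $B_t$ is empty. The probability is thus at most
\[
a-(1-2\epsilon)^\ell+\epsilon.
\]
Since $(1-\epsilon)^2=(1-2\epsilon)+\epsilon^2$, the mean value theorem gives
\[
a^2-(1-2\epsilon)^\ell\;\leq\;\ell\epsilon^2(1-\epsilon)^{2\ell-2}\;\leq\;\epsilon\cdot\ell\epsilon(1-\epsilon)^{\ell-1}\;\leq\;\epsilon,
\]
the last step because $\ell\epsilon(1-\epsilon)^{\ell-1}$ is a binomial probability. So $|Z|/2^n\leq a-a^2+2\epsilon\leq\frac14+2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Only the upper bound remains. Take the largest $w$ with $w2^{w+1}\leq n$; it exists because $n\geq4$. Then $n<(w+1)2^{w+2}$ and $w+1\leq\log_2n$, so $2^{1-w}<8\log_2n/n$. Apply Proposition~\ref{prop:tribes}.
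\end{proof}

\subsection{Maps to graphs}

For one-dimensional targets in general, Gromov's bound is $2^{\lfloor n/2\rfloor}$. Theorem~\ref{thm:iso}, with the usual centroid argument for trees, gives the correct order of magnitude.

\begin{Theorem}
\label{thm:graph}
For every one-dimensional simplicial complex $Y$, we have $\wid_*(T^n/Y)\geq\frac29\,2^n$.
\end{Theorem}

\begin{proof}
Suppose that all fibres of $f\colon T^n\to Y$ have mass less than $2b/9$, where $b=2^n$. By compactness we may take $Y$ finite. Using~\eqref{eq:continuity}, subdivide $Y$ so that the preimage of each closed vertex star has mass less than $2b/9$. Over the interior of each edge, approximate $f$ by a smooth function and take a regular level near the midpoint. The resulting disjoint two-sided hypersurfaces cut $T^n$ into compact connected pieces, each lying over a closed star. So every piece, and every component $\Sigma$ of a hypersurface, has mass less than $2b/9$.

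If some $\Sigma$ does not separate $T^n$, then a loop crosses it exactly once, and its dual class $u\in H^1$ is nonzero. A class vanishing on $\Sigma$ is annihilated by $u$. Thus $|\Sigma|\geq\dim(u\Lambda)=b/2$, a contradiction. Hence every $\Sigma$ separates, and the pieces are the vertices of a tree whose edges are the components~$\Sigma$.

By Theorem~\ref{thm:iso}, each $\Sigma$ has one side of mass less than $b/3$ and one of mass greater than $2b/3$. Direct each edge towards its heavier side, and let the piece $P$ be a sink. The closure of $T^n\setminus P$ is a disjoint union of branches, each of mass less than $b/3$. Together they have mass $b-|P|>2b/3$. Mass is subadditive on disjoint unions, so some union of branches has mass between $b/3$ and $2b/3$. Its boundary has mass at least $2b/9$, by Theorem~\ref{thm:iso}. But this boundary lies in $P$, which is a contradiction.
\end{proof}

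%------------------------------------------------------------------
\section{The Width in a Single Degree}
\label{sec:degree}

From now on $X=T^n$ and $H=\Lambda$.

\subsection{Degrees proportional to the dimension}

The level used in Theorem~\ref{thm:quarter} is large in many degrees at once.

\begin{Addendum}
\label{add:linear}
Every continuous $f\colon T^n\to\RR$ has a fibre $Z$ such that
\[
|Z|_k\;\geq\;\Bigl((1-p)^2-e^{-2n(p-k/n)^2}\Bigr)\binom nk
\qquad\text{whenever}\quad \frac kn<p\leq\frac12.
\]
\end{Addendum}

\begin{proof}
By Lemma~\ref{lem:morse} it suffices to treat a Morse function. Choose $i$ so that $I=I(X_i^-)$ and $J=I(X_i^+)$ both have dimension $2^{n-1}$. By (F3), $\mu_p(\Lambda/I)$ and $\mu_p(\Lambda/J)$ are at least $1-p$. Theorem~\ref{thm:harris} at $z=p/(1-p)$ and Proposition~\ref{prop:diamond}(1) give
\[
\mu_p(\Lambda/I(\Sigma_i))\geq(1-p)^2.
\]
The degrees below $k$ contribute at most $e^{-2n(p-k/n)^2}$ to the left side, by Hoeffding's bound for the binomial distribution. By (F1), the remaining degrees contribute at most $|\Sigma_i|_k/\binom nk$.
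\end{proof}

\subsection{Low degrees}

Let $V$ be an $n$-dimensional vector space. A \textbf{factor} of a subspace $A\leq\Lambda^kV$ is a nonzero $x\in V$ such that $x\wedge A=0$, or equivalently $A\leq x\wedge\Lambda^{k-1}V$. We write
\[
s=\dim(x\wedge\Lambda^{k-1}V)=\binom{n-1}{k-1}.
\]
The following lemma is proved in Section~\ref{subsec:factor}. It belongs with the exterior algebra versions of the Erd\H{o}s--Ko--Rado and Hilton--Milner theorems; see~\cite{SW,BGW}.

\begin{Lemma}[Common Factor Lemma]
\label{lem:factor}
Let the ground field be algebraically closed, let $n\geq12k^2$, and let $A,B\leq\Lambda^kV$ satisfy $A\wedge B=0$. If both have dimension greater than $s/2$, then they have a common factor.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The upper bound is Example~\ref{ex:cos}. For the lower bound, we may assume that $\Ff$ is algebraically closed, since field extensions do not change ranks. By Lemma~\ref{lem:morse} it suffices to treat a Morse function.

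Let $A_i$ and $B_i$ be the degree-$k$ parts of $I(X_i^-)$ and $I(X_i^+)$. The difference $\dim A_i-\dim B_i$ runs from $\binom nk$ to $-\binom nk$. By Proposition~\ref{prop:steps}, $A_i$ can change only at a critical point of index $k$, and $B_i$ only at one of index $n-k\neq k$. In either case the dimension changes by at most one. So $\dim A_i=\dim B_i$ for some~$i$.

If this common dimension is at most $s/2$, then $\dim(A_i+B_i)\leq s$. Otherwise $A_i$ and $B_i$ have a common factor, by Proposition~\ref{prop:diamond}(2) and Lemma~\ref{lem:factor}, and again $\dim(A_i+B_i)\leq s$. Proposition~\ref{prop:diamond}(1) now gives
\[
|\Sigma_i|_k=\binom nk-\dim(A_i+B_i)\geq\binom nk-\binom{n-1}{k-1}=\binom{n-1}{k}.\qedhere
\]
\end{proof}

\subsection{Proof of the Common Factor Lemma}
\label{subsec:factor}

The plan is to reduce to a space of dimension $3k$ by generic projections. For $0\neq v\in V$, let $\pi_v\colon\Lambda V\to\Lambda(V/\langle v\rangle)$ be the quotient homomorphism. Note that $\pi_v(\omega)=0$ if and only if $v\wedge\omega=0$. `Generic' means belonging to a nonempty Zariski-open set.

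The second part of the next proposition is a special case of the exterior form of Green's hyperplane restriction theorem~\cite{Green,AHH}. We include its proof.

\begin{Proposition}
\label{prop:project}
Let $k\geq2$, let $V$ have dimension $N>3k$ over an algebraically closed field, and let $A\leq\Lambda^kV$. For generic $v$:
\begin{enumerate}
\item
If $A$ has no factor, then $\pi_v(A)$ has no factor.
\item
If $\dim A\geq\binom{N-2}{k-2}$, then $\dim\pi_v(A)\geq\binom{N-3}{k-2}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Call a plane $\langle v,x\rangle\leq V$ \emph{null} if $v\wedge x\wedge A=0$. Then $\pi_v(A)$ has a factor exactly when $v$ lies in a null plane. Take a maximal family of null planes whose sum $U$ is direct, and choose a basis of $V$ containing a basis of each of them. Every monomial of a nonzero element of $A$ must involve a basis vector from each plane. So there are at most $k$ planes, and $\dim U\leq2k$.

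By maximality, every null plane meets $U$ nontrivially. If $v\notin U$ lies in a null plane, then $v\wedge x\wedge A=0$ for some nonzero $x\in U$. Now $x\wedge A$ contains a nonzero form of degree $k+1$, so for fixed $x$ these $v$ lie in a subspace of dimension at most $k+1$. Allowing $x$ to vary over the projective space of $U$, they lie in a set of dimension at most $(2k-1)+(k+1)=3k<N$. A generic $v$ avoids both this set and~$U$.

(2) Let $E_v=\{\theta\in\Lambda^{k-1}V\mid v\wedge\theta\in A\}$. These are the kernels of a family of linear maps, so they form a vector bundle over the open set where their dimension is least. Take $v$ in this set, $\theta\in E_v$ and $u\in V$. Extend $\theta$ to a local section, and differentiate the condition $v\wedge\theta(v)\in A$ in the direction $u$. We obtain $u\wedge\theta+v\wedge\theta'\in A$ for some $\theta'$. Thus, with $C=\pi_v(E_v)$,
\[
(V/\langle v\rangle)\wedge C\;\leq\;\pi_v(A).
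\]
The kernel of $\pi_v$ on $A$ is $v\wedge E_v\cong C$, so $\dim A=\dim\pi_v(A)+\dim C$.

If $\dim C\leq\binom{N-3}{k-3}$, the claim follows by subtraction. Otherwise it follows from the displayed inclusion and (F2), applied in $N-1$ variables to the ideal generated by~$C$. (For $k=2$ we need only that $C\neq0$ implies $(V/\langle v\rangle)\wedge C\neq0$.)
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
For $k=1$, the subspaces $A$ and $B$ are nonzero and must be the same line. Assume $k\geq2$. We use the following estimate twice. It counts the $(k-1)$-subsets of an $(n-1)$-set which meet $h$ given elements:
\begin{equation}
\label{eq:meet}
\binom{n-1}{k-1}-\binom{n-1-h}{k-1}\;\leq\;h\binom{n-2}{k-2}\;=\;\frac{h(k-1)}{n-1}\,s.
\end{equation}

\emph{Step 1: $A$ has a factor.} Suppose not, and put $m=3k$. Since $\dim A>s/2\geq\binom{n-2}{k-2}$, we may apply both parts of Proposition~\ref{prop:project} repeatedly. This gives a decomposition $V=V'\oplus V''$ with $\dim V'=m$, such that the projection $A'\leq\Lambda^kV'$ of $A$ along $V''$ has no factor and has dimension at least $\binom{m-2}{k-2}$.

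For $0\leq j\leq k$, let $K^j=\{\beta\in\Lambda^jV'\mid\beta\wedge A'=0\}$. Then $K^0=K^1=0$. In general $K^j$ is the orthogonal complement of $A'\wedge\Lambda^{m-k-j}V'$ under the perfect pairing of $\Lambda^jV'$ with $\Lambda^{m-j}V'$. By (F2), this last subspace has dimension at least $\binom{m-2}{m-j-2}=\binom{m-2}{j}$. Hence
\[
\dim K^j\leq\binom mj-\binom{m-2}{j}\leq2\binom{m-1}{j-1}.
\]

Grade $\Lambda V=\Lambda V'\otimes\Lambda V''$ by the degree in $V''$. For $\omega\in A$, the component of degree zero is its projection $\omega'\in A'$. If $0\neq\beta\in B$ has lowest component $\beta_0$, then $\beta\wedge\omega=0$ implies $\beta_0\wedge\omega'=0$. So the lowest components of elements of $B$ lie in $\bigoplus_jK^j\otimes\Lambda^{k-j}V''$. They span a space of dimension $\dim B$. Using Vandermonde's identity, and then \eqref{eq:meet} with $h=m-1$, we find
\begin{align*}
\dim B
&\leq2\sum_{j=2}^k\binom{m-1}{j-1}\binom{n-m}{k-j}
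=2\left[\binom{n-1}{k-1}-\binom{n-m}{k-1}\right]\\
&\leq\frac{2(3k-1)(k-1)}{n-1}\,s\;\leq\;\frac s2,
\end{align*}
since $n\geq12k^2$. This is a contradiction.

\emph{Step 2: a factor $x$ of $A$ is a factor of $B$.} We can write $A=x\wedge A_1$, where $A_1\leq\Lambda^{k-1}(V/\langle x\rangle)$ has the same dimension as $A$. Suppose that $\pi_x(\beta)\neq0$ for some $\beta\in B$, and let $x_S$ be the leading monomial of $\pi_x(\beta)$ in some basis of $V/\langle x\rangle$. The products $x_T\wedge\pi_x(\beta)$, with $|T|=k-1$ and $T\cap S=\emptyset$, have distinct leading monomials. So multiplication by $\pi_x(\beta)$ has rank at least $\binom{n-1-k}{k-1}$ on $\Lambda^{k-1}(V/\langle x\rangle)$. Its kernel contains $A_1$. By \eqref{eq:meet} with $h=k$,
\[
\dim A\leq\frac{k(k-1)}{n-1}\,s\leq\frac s2,
\]
which is again a contradiction. Thus $x\wedge B=0$.
\end{proof}

%------------------------------------------------------------------
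\section*{Concluding Remarks}

We have found the total width of the torus over the line asymptotically, and its width in degree $k$ exactly for $n\geq12k^2$. In both arguments the topology enters only through the two filtrations and the exact diamond that compares them with a level set. The rest concerns pairs of ideals which annihilate each other.

Several questions remain. Theorem~\ref{thm:total} does not give the exact total width, and we do not know the size of the second-order term. An analogue for ideals of Talagrand's refinement~\cite{Talagrand} of the Harris--Kleitman inequality would bear on this. We also do not know whether the hypothesis of Theorem~\ref{thm:degree} can be weakened to $n\geq Ck$. For $k/n\to p\in(0,1/2)$, our results place the ratio $\wid_k(T^n/\RR)/\binom nk$ asymptotically between $(1-p)^2$ and $1-p$.

Finally, we prove nothing new for targets of dimension two or more. There the fibres are no longer arranged in a zigzag, and a single fibre does not split the manifold in two. Determining the exponential growth rate of $\wid_*(T^n/\RR^q)$ for $q\geq2$ seems to us the natural next problem.

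%------------------------------------------------------------------
\end{document}
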